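\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pc}{Pc}
\DeclareMathOperator{\Sp}{Sp}

\newcommand{\FM}{\mathbb{F}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\AG}{\mathfrak{A}}
\newcommand{\DC}{\mathcal{D}}
\newcommand{\GC}{\mathcal{G}}
\newcommand{\MC}{\mathcal{M}}
\newcommand{\Pti}{\widetilde{P}}
\newcommand{\Qti}{\widetilde{Q}}
\newcommand{\Rhat}{\widehat{R}}
\newcommand{\dhat}{\hat{\delta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\itemth}[1]{\item[$\mathrm{(#1)}$]}

\begin{document}

\baselineskip=16pt

\title{Retracts of Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20F55}


\begin{abstract}
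Let $W$ be a Coxeter group of finite rank and let $W=N\rtimes R$ be an
arbitrary decomposition of $W$ as a semidirect product. We show that $R$ is a
Coxeter group unless it retracts onto one of the simple groups $\AG_5$ and
$\Sp_6(2)$, which can only happen if $W$ has a parabolic subgroup of type $H_3$
or $E_7$. We obtain a presentation of $R$ in all cases, and so determine the
groups which are retracts of Coxeter groups. It follows that $R$ is
commensurable with a Coxeter group and that $W$ has only finitely many retracts
up to isomorphism.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(W,S)$ be a Coxeter system with $S$ finite. A subgroup $R$ of $W$ is a
{\it retract} if it is the image of an endomorphism $\rho$ such that
$\rho\circ\rho=\rho$. Equivalently, $W=N\rtimes R$ for some normal subgroup
$N$. Must $R$ be a Coxeter group? For direct factors, the question is reduced
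to finite groups by the uniqueness of direct decompositions and the following
result \cite{paris}, \cite{nuida}:

\bigskip

\noindent{\bf Theorem (Paris, Nuida).}
{\it An infinite irreducible Coxeter group is not the direct product of two
non-trivial subgroups.}

\bigskip

Among finite groups there are two well-known counterexamples, namely the first
factors in
$$W(H_3)\simeq\AG_5\times\ZM/2\ZM\qquad\text{and}\qquad
W(E_7)\simeq\Sp_6(2)\times\ZM/2\ZM,$$
where $\AG_5$ is the alternating group. In both cases the second factor is
generated by the longest element.

\bigskip

\noindent{\sc Notation, definition - }
If $K\subseteq S$, let $W_K$ be the subgroup generated by $K$ and, if it is
finite, let $w_K$ be its longest element. As in \cite[\S4]{muhlherr}, we call
$K$ a {\it graph factor} if $W_K$ is finite and if, for each
$s\in S\setminus K$, either $s$ commutes with all the elements of $K$, or $st$
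has infinite order for all $t\in K$. An {\it exceptional family} is a (possibly
empty) set $\MC$ of graph factors of type $H_3$ or $E_7$. We denote by $W(\MC)$
the quotient of $W$ by the relations $w_K=1$ for $K\in\MC$.

\bigskip

Our main result says that these two simple groups, inserted along graph
factors, account for all the exceptions.

\bigskip

\noindent{\bf Theorem.}
{\it A group is isomorphic to a retract of a Coxeter group of finite rank if
and only if it is isomorphic to $W'(\MC)$ for some Coxeter system $(W',S')$ of
finite rank and some exceptional family $\MC$ of $(W',S')$.}

\bigskip

\noindent{\bf Corollary.}
{\it Let $(W,S)$ be a Coxeter system of finite rank.
\begin{itemize}
\itemth{a} All the retracts of $W$ are Coxeter groups if and only if neither
$\AG_5$ nor $\Sp_6(2)$ is isomorphic to a retract of $W$. This is the case if
$W$ has no parabolic subgroup of type $H_3$ or $E_7$.
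\itemth{b} If $W$ is right-angled, then its retracts are right-angled Coxeter
groups.
\itemth{c} Every retract of $W$ is commensurable with a Coxeter group.
\itemth{d} Up to isomorphism, $W$ has only finitely many retracts.
\end{itemize}}

\bigskip

No compatibility between $\rho$ and the reflections of $W$ is assumed. A
retract generated by reflections is a Coxeter group by the theorem of Deodhar
and Dyer \cite{dyer}, and the decompositions obtained by killing some conjugacy
classes of simple reflections are described by Gal \cite{gal} and by Bonnaf\'e
and Dyer \cite{BD}. A general retract, however, may contain no reflection at
all. Beyond these cases and that of direct or free factors, we know of no
earlier answer to the question, even for right-angled groups.

\medskip

The proof occupies Sections \ref{sec stable}--\ref{sec presentation}. We first
arrange that the kernel of $\rho$ meets each finite parabolic subgroup in a
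central subgroup. In each finite parabolic subgroup stable under $\rho$, we
then discard some conjugacy classes of reflections, so as to compensate exactly
for this kernel. The main point is to do this coherently in all these subgroups
at once (Proposition \ref{selection}). The remaining walls yield a fundamental
domain for $R$ in $W$ (Proposition \ref{delta}), from which we read off a
presentation (Theorem \ref{main}). The Corollary is proved in Section
\ref{sec consequences}, and the last section contains some examples.

\bigskip

\noindent{\sc Comment - }
The stable hull of Section \ref{sec stable} is modelled on the finite
continuation of a reflection, introduced by Franzsen, Howlett and M\"uhlherr
\cite{FHM} for the isomorphism problem. Reading a presentation from a
fundamental domain is a classical method (see \cite{macbeath}). The groups
$W(\MC)$ are examples of periagroups in the sense of Genevois \cite{genevois}.
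We use no result from these three papers.

\section{Parabolic subgroups and graph factors}

We refer to \cite{bourbaki} and \cite{krammer} for the standard facts recalled
here. Let $T$ be the set of reflections of $W$. Every finite subgroup of $W$
lies in a finite parabolic subgroup, so the orders of finite subgroups are
bounded. An intersection of finite parabolic subgroups is parabolic. Hence a
subset $E$ generating a finite group lies in a smallest parabolic subgroup
$\Pc(E)$.

Let $P$ be a finite parabolic subgroup. By a {\it component} of $P$ we mean an
irreducible component. The parabolic subgroups of $W$ contained in $P$ are the
products of parabolic subgroups of the components, and two distinct reflections
of $P$ lie in such a subgroup of rank $2$. If a component $X$ has a non-trivial
centre, we denote by $c_X$ its longest element. The $c_X$ generate the centre
$Z(P)$. If $E\subseteq Z(P)$, then $\Pc(E)$ is the product of the components on
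which $E$ projects non-trivially.

If $\kappa$ is a conjugacy class of reflections of $P$, let
$\eps_\kappa:P\to\FM_2$ be the morphism which takes the value $1$ on $\kappa$
and $0$ on the other reflections. Together, these morphisms identify the
abelianization of $P$ with a power of $\FM_2$. If $\kappa\subseteq X$ and $c_X$
is defined, then $\eps_\kappa(c_X)$ is the parity of $|\kappa|$. The cases
where $\eps_\kappa(c_X)=1$ are the following:
\begin{equation}\label{table}
\begin{array}{|c|c|c|c|}
\hline
\text{Type of $X$} & \kappa & |\kappa| & X\cap\Ker\eps_\kappa\\
\hline\hline
A_1 & \text{the reflection} & 1 & 1\\
B_n\ (n\geqslant 3\text{ odd}) & \text{the sign changes} & n & W(D_n)\\
I_2(2m)\ (m\geqslant 3\text{ odd}) & \text{either class} & m & W(I_2(m))\\
\hline
H_3 & \text{all reflections} & 15 & \AG_5\\
E_7 & \text{all reflections} & 63 & \Sp_6(2)\\
\hline
\end{array}
\end{equation}
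In the first three rows, $\kappa$ contains exactly one simple reflection of
$X$.

\bigskip

\noindent{\bf Chambers.}
We identify the elements of $W$ with the chambers of the Tits cone. Let $U$ be
the interior of this cone. It is convex, it consists of the points with finite
stabilizer, and the walls are locally finite in $U$. If $D$ is a finite
subgroup, then the set $U^D$ of its fixed points in $U$ is convex and non-empty.

Let $P$ be a subgroup generated by reflections. A {\it $P$-chamber} is a
maximal subset of $W$ no two elements of which are separated by the wall of a
reflection of $P$. The group $P$ permutes the $P$-chambers simply transitively.
For $w\in W$, let $\Delta(P,w)$ be the set of canonical Coxeter generators of
$P$ in the Coxeter system $(W,wSw^{-1})$ (see \cite[\S3]{dyer}). It depends
only on the $P$-chamber of $w$, it contains $P\cap wSw^{-1}$, and
$$\Delta(gPg^{-1},gw)=g\Delta(P,w)g^{-1}\qquad(g\in W).$$
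For $x\in P$, the reflections of $P$ whose walls separate $w$ from $xw$ are the
left inversions of $x$ in $(P,\Delta(P,w))$. Therefore, if $P'\subseteq P$ is
generated by reflections, $\Delta(P',w)$ may be computed inside
$(P,\Delta(P,w))$. We shall apply the following result to Coxeter systems of
this form.

\begin{quotation}
{\small
\begin{lemma}[Gal, Bonnaf\'e--Dyer]\label{BD}
Assume that $S$ is the disjoint union of $I$ and $J$, and that no conjugacy
class meets both. Let $\widetilde{W}$ be the normal closure of $J$. Then
$W=\widetilde{W}\rtimes W_I$, and the canonical Coxeter generators of
$\widetilde{W}$ are the elements $hsh^{-1}$ with $h\in W_I$ and $s\in J$.
\end{lemma}

\begin{proof}
See \cite[Theorem 1.1]{BD}. The decomposition is due to Gal \cite{gal}.
\end{proof}}
\end{quotation}

\bigskip

\noindent{\bf Graph factors.}
The next proposition contains the easy half of the Theorem.

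\begin{proposition}\label{easy}
Let $\MC$ be an exceptional family of a Coxeter system $(W,S)$, where $S$ is
allowed to be infinite.
\begin{itemize}
\itemth{a} The members of $\MC$ are disjoint. There is an idempotent
endomorphism $\theta$ of $W$ such that $\theta(s)=sw_K$ if $s\in K\in\MC$ and
$\theta(s)=s$ for the other $s\in S$. Its image is isomorphic to $W(\MC)$.
\itemth{b} If $K\in\MC$, then $W_K/\langle w_K\rangle$ is isomorphic to a
retract of $W(\MC)$.
\itemth{c} If $W(\MC)$ is finitely generated, then $S$ is finite.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that $K$, $K'\in\MC$ meet and that $K'\not\subseteq K$. As $K'$ is
irreducible, some element of $K'\setminus K$ is joined to an element of
$K\cap K'$ by an edge of the Coxeter graph, whose label is finite. This is
impossible since $K$ is a graph factor. So the members of $\MC$ are disjoint.
Moreover, if $K\neq K'$, then either $K$ and $K'$ commute, or all the labels
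between them are infinite. As $w_K$ is central in $W_K$, the elements
$\theta(s)$ satisfy the Coxeter relations. Since $w_K$ has odd length,
$\theta(w_K)=1$, so $\theta$ is idempotent. Its kernel is then the normal
closure of the elements $s^{-1}\theta(s)$, that is, of the $w_K$. This
proves (a).

Sending $S\setminus K$ to $1$ defines a left inverse of the natural morphism
$W_K/\langle w_K\rangle\to W(\MC)$, whence (b). Finally, if $\theta(W)$ is
finitely generated, it lies in $W_L$ for some finite $L\subseteq S$. Then $L$
meets each member of $\MC$ and contains all the other elements of $S$. This
proves (c).
\end{proof}

\section{Stable parabolic subgroups}\label{sec stable}

From now on, $S$ is finite, $\rho$ is an idempotent endomorphism of $W$ and
$R=\rho(W)$. We are only interested in the isomorphism class of $R$, so we are
free to change $W$.

\begin{lemma}\label{reduction}
The group $R$ is isomorphic to the image of an idempotent endomorphism of a
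Coxeter group of finite rank which is injective on all finite parabolic
subgroups of rank at most $2$.
\end{lemma}

\begin{proof}
Let $W_1$ be the Coxeter group with one generator $[r]$ for each
$r\in\rho(S)\setminus\{1\}$, the order of $[r][r']$ being that of $rr'$ in $R$.
Let $\pi:W_1\to R$ be the surjection $[r]\mapsto r$. Two distinct involutions
whose product has order $m$ generate a group of order $2m$, so $\pi$ is
injective on finite parabolic subgroups of rank at most $2$.

Set $[1]=1$. The map $s\mapsto[\rho(s)]$ extends to a morphism $j:W\to W_1$,
because a relation $(ss')^m=1$ implies $(\rho(s)\rho(s'))^m=1$, and hence
$([\rho(s)][\rho(s')])^m=1$. We have $\pi\circ j=\rho$. So $j$ is injective on
$R$, and $j\circ\pi$ is idempotent, with image $j(R)$ and kernel $\Ker\pi$.
\end{proof}

Until the end of Section \ref{sec presentation}, we therefore assume:
\begin{equation}\label{hyp}
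\text{\it $\rho$ is injective on the finite parabolic subgroups of rank at most
$2$.}
\end{equation}

\begin{lemma}\label{central}
Let $Z$ be a finite subgroup of $\Ker\rho$ and let $N=\Pc(Z)$.
\begin{itemize}
\itemth{a} If $P$ is a finite parabolic subgroup containing $Z$, then $Z$ is
central in $P$ and $N$ is a product of components of $P$.
\itemth{b} Every element of $W$ which normalizes $N$ acts on $N$ by an inner
automorphism.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $z\in Z$ does not commute with a reflection $t\in P$. Then
$(ztz^{-1})t$ is a non-trivial element of $\Ker\rho$ and a product of two
reflections of $P$. This contradicts \eqref{hyp}, and (a) follows.

For (b), we use an argument from Deodhar's study of normalizers \cite{deodhar}.
We may assume that $N=W_K$. Let $\Phi_K^+$ be the set of positive roots of
$W_K$ and let $\alpha_s$ be the simple root attached to $s\in S$. Let $g$
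normalize $W_K$. After multiplying $g$ by an element of $W_K$, we have
$g(\Phi_K^+)=\Phi_K^+$. We show by induction on its length that such an element
centralizes $W_K$.

If $g\neq1$, choose $s\in S$ such that $g(\alpha_s)$ is negative. Then
$s\notin K$, and $g(\alpha_s)$ is not in the span of $\Phi_K^+$, since this
span is $g$-stable. Hence $g$ makes every root of
$\Phi_{K\cup\{s\}}^+\setminus\Phi_K^+$ negative. There are therefore finitely
many such roots, and $W_{K\cup\{s\}}$ is finite. By (a), $s$ commutes with $K$.
So the induction hypothesis applies to $gs$.
\end{proof}

A parabolic subgroup $P$ will be called {\it stable} if it is finite and
$\rho(P)\subseteq P$. We then set
$$F_P=P\cap R=\rho(P)\qquad\text{and}\qquad Z_P=P\cap\Ker\rho.$$
By Lemma \ref{central} (a), $Z_P$ is central in $P$, so it is an
$\FM_2$-vector space and $P=F_P\times Z_P$. The projection onto $Z_P$ is given
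by $\zeta(x)=x\rho(x)^{-1}$. It is constant on each conjugacy class $\kappa$ of
$P$, and we write $\zeta(\kappa)$ for its value. Note that:
\begin{equation}\label{finite stable}
\text{\it Every finite subgroup of $R$ lies in a stable parabolic subgroup.}
\end{equation}
Indeed, it lies in a maximal finite subgroup $F$ of $R$. If $P$ is a finite
parabolic subgroup containing $F$, then $\rho(P)$ is finite and contains $F$,
so $\rho(P)=F\subseteq P$.

Stable parabolic subgroups are closed under intersection and under conjugation
by $R$. If a subset $E$ lies in one of them, we denote by $Q(E)$ the smallest
one containing $E$, and call it the {\it stable hull} of $E$. We have
$Q(gEg^{-1})=gQ(E)g^{-1}$ for all $g\in R$.

\begin{lemma}\label{hull}
Let $P$ be stable and let $D\subseteq P$ be parabolic. Then $Q(D)=DN$, where
$N$ is the product of the components of $P$ contained in $Q(D)$.
\end{lemma}

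\begin{proof}
The group $DN$ is parabolic and $D\subseteq DN\subseteq Q(D)$. Let $x\in DN$.
Then $\zeta(x)$ lies in $Q(D)$ and is central in $P$, so $\Pc(\zeta(x))$ is a
product of components of $P$ contained in $Q(D)$. Thus $\zeta(x)\in N$ and
$\rho(x)\in DN$. So $DN$ is stable.
\end{proof}

\section{Retained reflections}

We now choose the classes of reflections which will compensate for the groups
$Z_P$.

\begin{proposition}\label{selection}
One can attach to each stable parabolic subgroup $P$ a set $\DC_P$ of conjugacy
classes of reflections of $P$, in such a way that:
\begin{itemize}
\itemth{a} $\DC_{gPg^{-1}}=g\DC_Pg^{-1}$ for all $g\in R$.
\itemth{b} Let $\kappa\in\DC_P$ and let $X$ be the component of $P$ containing
$\kappa$. Then $(X,\kappa)$ appears in Table \eqref{table}. If $P'$ is stable
and meets $\kappa$, then $X$ is a component of $P'$ and $\kappa\in\DC_{P'}$.
\itemth{c} The $\zeta(\kappa)$, for $\kappa\in\DC_P$, form a basis of $Z_P$,
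and the restrictions of the $\eps_\kappa$ form a basis of its dual.
\itemth{d} Let $t\in P$ be a reflection such that $t\notin Q(\rho(t))$. Then
the class of $t$ belongs to $\DC_P$, and the component containing $t$ is not of
type $H_3$ or $E_7$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $Q$ be stable. Two reflections conjugate in $Q$ are conjugate under $F_Q$,
so the condition $Q(t)=Q$ depends only on the class of $t$ in $Q$. Let $\GC(Q)$
be the set of classes satisfying it, and let
$$\eps=(\eps_\kappa)_{\kappa\in\GC(Q)}:Q\longrightarrow\FM_2^{\GC(Q)}.$$
This morphism is onto. Its kernel $Q^-$ is generated by $[Q,Q]$ and by the
reflections $t\in Q$ such that $Q(t)\neq Q$. In particular, $Q^-$ contains
every proper stable parabolic subgroup of $Q$. As $\zeta(t)\in Q(t)$, we get
$\zeta(Q^-)\subseteq Q^-$. So $\zeta$ induces an idempotent endomorphism of
$\FM_2^{\GC(Q)}$, with matrix
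$$M=\bigl(\eps_\kappa(\zeta(\kappa'))\bigr)_{\kappa,\kappa'\in\GC(Q)}.$$
Let $r$ be its rank. The characteristic polynomial of $M$ shows that the sum of
its principal minors of order $r$ is $1$. We may therefore choose a subset
$\DC(Q)$ of $\GC(Q)$, of cardinality $r$, whose principal minor is not zero.
Then:
\begin{equation}\label{minor}
\parbox{0.85\textwidth}{\it The columns indexed by $\DC(Q)$ span the image of
$M$, and a non-zero vector of this image has a non-zero coordinate in
$\DC(Q)$.}
\end{equation}

Let $\kappa\in\DC(Q)$ and let $X$ be the component of $Q$ containing it. Since
$\eps_\kappa$ does not vanish on the central subgroup $Z_Q$, the pair
$(X,\kappa)$ appears in Table \eqref{table} and $X$ is a component of
$\Pc(Z_Q)$. An element of $R$ which normalizes $Q$ also normalizes $\Pc(Z_Q)$,
so it fixes $\kappa$ by Lemma \ref{central} (b). We can thus make our choice
for one $Q$ in each $R$-conjugacy class and transport it by conjugation. Having
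done so, we set
$$\DC_P=\bigcup_{Q\subseteq P}\DC(Q),$$
where $Q$ runs over the stable parabolic subgroups of $P$. This union is
disjoint, and (a) holds. Let $\kappa\in\DC(Q)$. A stable $P'$ which meets
$\kappa$ contains $Q$, so it has $X$ as a component by Lemma \ref{central} (a).
This shows that the elements of $\DC_P$ are indeed conjugacy classes of $P$,
and it proves (b).

Let us prove (c). Let $Q$ and $Q'$ be stable subgroups of $P$, and let
$\kappa\in\DC(Q)$, $\kappa'\in\DC(Q')$. If $Q\not\subseteq Q'$, then $Q'$ does
not meet $\kappa$, so $\eps_\kappa$ vanishes on $Q'$ and
$\eps_\kappa(\zeta(\kappa'))=0$. The matrix
$(\eps_\kappa(\zeta(\kappa')))_{\kappa,\kappa'\in\DC_P}$ is therefore block
triangular with invertible diagonal blocks. It remains to see that the
$\zeta(\kappa)$, for $\kappa\in\DC_P$, span $Z_P$. We argue by induction on
$|P|$ and use the above notation with $Q=P$. If $z\in Z_P$, then $\eps(z)$ lies
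in the image of $M$. By \eqref{minor}, after multiplying $z$ by some of the
$\zeta(\kappa)$ with $\kappa\in\DC(P)$, we may assume that $z\in P^-$. Then
$z=\zeta(z)$ is a product of elements $\zeta(t)\in Z_{Q(t)}$ with $Q(t)\neq P$,
and the induction hypothesis applies.

Finally, let $t$ be as in (d), let $Q=Q(t)$ and let $\kappa\in\GC(Q)$ be the
class of $t$. Then $Q(\rho(t))$ is a proper subgroup of $Q$, so
$\eps(\rho(t))=0$ and $\eps(t)=\eps(\zeta(t))$ lies in the image of $M$. By
\eqref{minor}, $\kappa\in\DC(Q)\subseteq\DC_P$. Suppose that the component $X$
containing $t$ is of type $H_3$ or $E_7$. The projection of
$\rho(t)=\zeta(t)t$ on $X$ is $t$ or $c_Xt$, so it is not trivial. Hence the
parabolic subgroup $Q(\rho(t))$ contains a reflection of $X$. This reflection
belongs to $\kappa$, so its stable hull is $Q$, a contradiction.
\end{proof}

We fix such a family $(\DC_P)$. Let $\kappa\in\DC_P$ and let $X$ be the
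component containing it. If $X$ is of type $H_3$ or $E_7$, we say that $X$ is
{\it exceptional}. Otherwise, we say that the elements of $\kappa$ are
{\it discarded}. By Proposition \ref{selection} (b), these notions do not
depend on $P$. A reflection is {\it retained} if it lies in a stable parabolic
subgroup and is not discarded. Thus the reflections of an exceptional component
are retained. The set $T^*$ of retained reflections is stable under conjugation
by $R$, and $T^*\cap P$ is a union of conjugacy classes of $P$ whenever $P$ is
stable.

\begin{corollary}\label{crossing}
If $E\subseteq T^*$ generates a finite group, then $E$ lies in a stable
parabolic subgroup.
\end{corollary}

\begin{proof}
By \eqref{finite stable}, $\rho(E)$ lies in a stable $P$. If $t\in E$, then
$t\in Q(\rho(t))\subseteq P$ by Proposition \ref{selection} (d).
\end{proof}

Let $P$ be stable and let $w\in W$. We denote by $\Pti$ the subgroup generated
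by $T^*\cap P$. We denote by $H(P,w)$ the subgroup generated by the discarded
elements of $\Delta(P,w)$ and by the $c_X$, where $X$ runs over the exceptional
components of $P$.

The two classes of a dihedral component give the same morphism on $Z(P)$. So,
by Proposition \ref{selection} (c), each component contains at most one class
of $\DC_P$. The above generators of $H(P,w)$ are therefore commuting
involutions, one for each element of $\DC_P$. By Lemma \ref{BD}, $\Pti$ is the
intersection of the kernels of the $\eps_\kappa$ for the discarded classes
$\kappa$, and
\begin{equation}\label{generators}
\Delta(\Pti,w)=\{hsh^{-1}~|~h\in H(P,w)\text{ and }s\in\Delta(P,w)\cap T^*\}.
\end{equation}
By Proposition \ref{selection} (b), we also have:
\begin{equation}\label{inclusion H}
\text{\it If $Q\subseteq P$ are stable, then $H(Q,w)\subseteq H(P,w)$.}
\end{equation}
For $t\in T^*$, we set
$$t^*=\begin{cases}
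\rho(tc_X) & \text{if $t$ lies in an exceptional component $X$,}\\
\rho(t) & \text{otherwise.}
\end{cases}$$

\begin{proposition}\label{local}
Let $P$ be stable and let $w\in W$.
\begin{itemize}
\itemth{a} $P=F_P\rtimes H(P,w)$.
\itemth{b} There is a surjective morphism $\Pti\to F_P$ which sends each
$t\in T^*\cap P$ to $t^*$. Its kernel is generated by the $c_X$, where $X$ runs
over the exceptional components of $P$.
\end{itemize}
\end{proposition}

\begin{proof}
If $\kappa$ is the set of reflections of an exceptional component $X$, then
$\zeta(c_X)=\zeta(\kappa)$ because $|\kappa|$ is odd. So, by Proposition
\ref{selection} (c), $\zeta$ maps the generators of $H(P,w)$ to a basis of
$Z_P$. As $F_P$ is the kernel of $\zeta$, we get (a).

Let $P^\circ$ be the intersection of the kernels of the $\eps_\kappa$ for
$\kappa\in\DC_P$. By Proposition \ref{selection} (c), $P=P^\circ\times Z_P$, so
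$\rho$ induces an isomorphism $P^\circ\to F_P$. On the other hand,
$\Pti=P^\circ\times\prod_X\langle c_X\rangle$, where $X$ runs over the
exceptional components. The morphism in (b) is the projection on $P^\circ$
followed by $\rho$.
\end{proof}

\section{A fundamental domain}

Let $P$ be stable. We write $w\sim_Pw'$ if $w'$ lies in the $P$-chamber of $hw$
for some $h\in H(P,w)$. The group $H(P,w)$ depends only on the $P$-chamber of
$w$, and $H(P,xw)=xH(P,w)x^{-1}$ for $x\in P$. So $\sim_P$ is a $P$-invariant
equivalence relation, and $x\mapsto xw$ identifies $P/H(P,w)$ with the set of
its classes. From Proposition \ref{local} (a) and \eqref{generators}, we
obtain:
\begin{equation}\label{torsor}
\text{\it $F_P$ permutes the classes of $\sim_P$ simply transitively.}
\end{equation}
\begin{equation}\label{same system}
\text{\it If $w\sim_Pw'$, then $\Delta(\Pti,w)=\Delta(\Pti,w')$.}
\end{equation}

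An {\it edge} is a pair $e=(w,ws)$ with $w\in W$ and $s\in S$. By abuse of
language, the reflection $t=wsw^{-1}$ is called its {\it wall}. An
{\it elementary loop} is a closed path of edges which spells a defining
relation $(ss')^m$ of $W$, the case $s=s'$ and $m=1$ included. A group-valued
function on paths which is multiplicative and trivial on elementary loops
depends only on the endpoints of the path.

We attach to $e$ an element $f(e)$ of $R$. If $t\notin T^*$, we set $f(e)=1$.
If $t\in T^*$ and $Q=Q(t)$, then $f(e)$ is the unique element of $F_Q$ such
that $t\in f(e)H(Q,w)$. By Proposition \ref{selection} (a), we have
$f(ge)=gf(e)g^{-1}$ for all $g\in R$. If $\gamma=(e_1,\dots,e_n)$ is a path, we
set $f(\gamma)=f(e_n)\cdots f(e_1)$.

\begin{lemma}\label{path}
Let $\gamma$ be a path from $w$ to $w'$ whose retained walls all lie in a
stable parabolic subgroup $P$. Then $f(\gamma)$ is the unique element of $F_P$
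such that $f(\gamma)w\sim_Pw'$.
\end{lemma}

\begin{proof}
Uniqueness follows from \eqref{torsor}. It is enough to treat a single edge
$e=(w,tw)$. If $t\notin P$, then $f(e)=1$, and $w$ and $tw$ lie in the same
$P$-chamber. If $t\in P$ is discarded, then $f(e)=1$ and $t\in H(P,w)$, because
$t\in\Delta(P,w)$. If $t$ is retained, then $Q(t)\subseteq P$, so $f(e)\in F_P$
and $t\in f(e)H(P,w)$ by \eqref{inclusion H}. In all cases $f(e)w\sim_Ptw$.
\end{proof}

\begin{proposition}\label{delta}
There is a map $\delta:W\to R$ such that $\delta(1)=1$ and
$\delta(w')=f(e)\delta(w)$ for every edge $e=(w,w')$. It satisfies
$\delta(gw)=g\delta(w)$ for all $g\in R$ and $w\in W$.
\end{proposition}

\begin{proof}
The walls of an elementary loop generate a finite group. By Corollary
\ref{crossing} and Lemma \ref{path}, $f$ is trivial on this loop. So, if
$\gamma$ is a path from $w$ to $w'$, we may write $f(\gamma)=f(w,w')$. We set
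$\delta(w)=f(1,w)$.

It remains to show that $f(w,gw)=g$ for all $g\in R$ and $w\in W$. If $w'\in W$
and $a=f(w,w')$, then
$$f(w',gw')=f(gw,gw')f(w,gw)f(w',w)=ga\,\bigl(g^{-1}f(w,gw)\bigr)\,a^{-1}.$$
So, for a given $g$, the equality $f(w,gw)=g$ holds for all $w$ as soon as it
holds for one. The elements $g$ for which it holds form a subgroup of $R$. Let
$P=wW_Kw^{-1}$ be stable and let $g\in F_P$. There is a path from $w$ to $gw$
inside $wW_K$, and its walls lie in $P$. So $f(w,gw)=g$ by Lemma \ref{path}.
Since $R$ is generated by involutions, it is generated by the groups $F_P$ (see
\eqref{finite stable}), and the result follows.
\end{proof}

Thus $\Omega=\delta^{-1}(1)$ contains exactly one element of each coset $Rw$.

\bigskip

\noindent{\bf Admissible pairs.}
Let $D=wW_Kw^{-1}$ be a finite parabolic subgroup such that
$D=\Pc(D\cap T^*)$. By Corollary \ref{crossing}, $P=Q(D)$ is defined. A pair
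$(w,P)$ obtained in this way will be called {\it admissible}. For instance, if
an edge starting at $w$ has a retained wall $t$, then $(w,Q(t))$ is admissible.
The group $R$ acts on admissible pairs by $g(w,P)=(gw,gPg^{-1})$.

\begin{lemma}\label{admissible}
Let $(w,P)$ be admissible.
\begin{itemize}
\itemth{a} If $P'$ is stable and contains $P$, then
$\Delta(P,w)\subseteq\Delta(P',w)$ and
$\Delta(\Pti,w)\subseteq\Delta(\widetilde{P'},w)$.
\itemth{b} If $t\in T^*$ and $\langle t,P\rangle$ is infinite, then $U^P$ and
the chamber $w$ lie strictly on the same side of the wall of $t$.
\itemth{c} If $g\in F_P$, then every retained reflection whose wall separates
$w$ from $gw$ belongs to $P$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D=wW_Kw^{-1}$ be as in the definition. By Lemma \ref{hull}, $P=DN$, where
$N$ is a product of components of $P'$. So $P$ is generated by $wKw^{-1}$ and
$\Delta(N,w)$, which are subsets of $\Delta(P',w)$. This gives the first
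inclusion of (a). The second follows from \eqref{generators} and
\eqref{inclusion H}.

Before proving (b) and (c), note that if $t\in T^*$ and $\langle t,D\rangle$ is
finite, then $t$ and $P$ lie in a common stable parabolic subgroup. This is
Corollary \ref{crossing} applied to $\{t\}\cup(D\cap T^*)$.

In the situation of (b), the group $\langle t,D\rangle$ is therefore infinite,
so the convex set $U^D$ does not meet the wall of $t$. As $U^D$ contains $U^P$
and a point of the closure of the chamber $w$, we get (b).

Now let $t$ be as in (c). Both $(w,P)$ and $(gw,P)$ are admissible, so
$\langle t,P\rangle$ is finite by (b). Hence $t$ and $P$ lie in a stable $P'$.
Then $t$ is an inversion of $g$ in $(P',\Delta(P',w))$. By (a), $P$ is a
standard parabolic subgroup of this Coxeter system, so $t\in P$.
\end{proof}

\section{Presentation of a retract}\label{sec presentation}

Let $S'$ be the union of the sets $\Delta(\Pti,w)$, where $(w,P)$ runs over the
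admissible pairs with $w\in\Omega$. It is a subset of $T^*$. Let $W'$ be the
abstract Coxeter group with one generator $\hat t$ for each $t\in S'$, the
order of $\hat t\hat t'$ being that of $tt'$ in $W$. We identify $S'$ with its
set of simple reflections. Let $\MC$ be the set of non-empty intersections
$S'\cap X$, where $X$ runs over the exceptional components of all stable
parabolic subgroups. Together with Proposition \ref{easy} (a) and Lemma
\ref{reduction}, the following result proves the Theorem of the introduction.

\begin{theorem}\label{main}
The set $S'$ is finite, $\MC$ is an exceptional family of $(W',S')$, and
$\hat t\mapsto t^*$ extends to an isomorphism $W'(\MC)\to R$.
\end{theorem}

\begin{proof}
We first check that $\MC$ is an exceptional family.

\begin{quotation}
{\small
\begin{lemma}\label{factor}
Let $X$ be exceptional and assume that $K=S'\cap X$ is not empty. Then
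$K=\Delta(X,w)$ for some $w\in W$, and $K$ is a graph factor of $(W',S')$.
\end{lemma}

\begin{proof}
Let $(w,P)$ and $(w',P')$ be admissible pairs, with $w$, $w'\in\Omega$, such
that $P$ and $P'$ contain a reflection of $X$. Then $X$ is a component of both
groups, and the contributions of these pairs to $K$ are $\Delta(X,w)$ and
$\Delta(X,w')$. We must show that they coincide. Take a path of minimal length
from $w$ to $w'$. We claim that each of its edges $e=(v,v')$ satisfies
$$\Delta(X,v')=f(e)\Delta(X,v)f(e)^{-1}.\leqno{(*)}$$
If the wall $t$ of $e$ is not retained, then $t\notin X$ and $f(e)=1$, so $(*)$
holds. Assume that $t\in T^*$. If $\langle t,X\rangle$ were infinite, the wall
of $t$ would not meet the convex set $U^X$, which contains $U^P$ and $U^{P'}$.
By Lemma \ref{admissible} (b), it would not separate $w$ from $w'$, contrary to
the minimality of the path. So, by Corollary \ref{crossing}, $t$ and $X$ lie in
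a stable $Q$, of which $X$ is a component. By Lemma \ref{path} and
\eqref{same system}, $\Delta(\Qti,v')=f(e)\Delta(\Qti,v)f(e)^{-1}$, and $(*)$
follows by intersecting with $X$. Since $f(w,w')=\delta(w')\delta(w)^{-1}=1$,
we get $\Delta(X,w')=\Delta(X,w)$.

Now let $t\in S'\setminus K$ and suppose that $tt'$ has finite order for some
$t'\in K$. By Corollary \ref{crossing}, $t$ and $t'$ lie in a stable parabolic
subgroup. This subgroup has $X$ as a component and $t\notin X$, so $t$ commutes
with $K$.
\end{proof}}
\end{quotation}

Let $\Rhat=W'(\MC)$. If $t$, $t'\in S'$ and $tt'$ has finite order $m$, then
$t$ and $t'$ lie in a common stable parabolic subgroup, so $(t^*t'^*)^m=1$ by
Proposition \ref{local} (b). The same proposition, with Lemma \ref{factor},
shows that the $t^*$ satisfy the relations $w_K=1$ for $K\in\MC$. So there is a
morphism $p:\Rhat\to R$ such that $p(\hat t)=t^*$. We shall construct its
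inverse.

Let $(w,P)$ be admissible with $w\in\Omega$. The map $t\mapsto\hat t$ on
$\Delta(\Pti,w)$ extends to a morphism $\Pti\to\Rhat$, which kills $c_X$ for
each exceptional component $X$ of $P$. By Proposition \ref{local} (b), it
induces a morphism
$$\iota_{w,P}:F_P\longrightarrow\Rhat,\qquad
\iota_{w,P}(t^*)=\hat t\quad\text{for }t\in\Delta(\Pti,w),$$
and $p\circ\iota_{w,P}$ is the identity of $F_P$.

We now attach a label $\lambda(e)\in\Rhat$ to each edge $e=(v,v')$. Assume
first that $v\in\Omega$, so that $\delta(v')=f(e)$, and let $t$ be the wall of
$e$. We set
$$\lambda(e)=\begin{cases}
\iota_{v,Q(t)}(\delta(v')) & \text{if $t\in T^*$,}\\
1 & \text{otherwise.}
\end{cases}$$
In general, we set $\lambda(e)=\lambda(\delta(v)^{-1}e)$. Then $\lambda$ is
$R$-invariant and $p(\lambda(e))=\delta(v)^{-1}\delta(v')$. For a path
$\gamma=(e_1,\dots,e_n)$, let $\lambda(\gamma)=\lambda(e_1)\cdots\lambda(e_n)$.

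\begin{quotation}
{\small
\begin{lemma}\label{label}
Let $(w,P)$ be admissible with $w\in\Omega$, and let $\gamma$ be a path from
$w$ to $w'$ whose retained walls all lie in $P$. Then $\delta(w')\in F_P$ and
$\lambda(\gamma)=\iota_{w,P}(\delta(w'))$.
\end{lemma}

\begin{proof}
Let $w=w_0,\dots,w_n=w'$ be the vertices of $\gamma$ and let $g_i=\delta(w_i)$.
By Lemma \ref{path}, $g_i\in F_P$ and $g_iw\sim_Pw_i$. It suffices to show that
the edge $(w_i,w_{i+1})$ has label $\iota_{w,P}(g_i^{-1}g_{i+1})$. This is
clear if its wall is not retained, since then $g_{i+1}=g_i$.

Otherwise, let $v=g_i^{-1}w_i$ and $v'=g_i^{-1}w_{i+1}$. Then $v\in\Omega$ and
$v\sim_Pw$, and the wall $t$ of $(v,v')$ lies in $T^*\cap P$. Let $Q=Q(t)$. The
label in question is $\iota_{v,Q}(g_i^{-1}g_{i+1})$. By Lemma
\ref{admissible} (a) and \eqref{same system},
$$\Delta(\Qti,v)\subseteq\Delta(\Pti,v)=\Delta(\Pti,w).$$
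As $F_Q$ is generated by the $s^*$ for $s\in\Delta(\Qti,v)$, the morphism
$\iota_{v,Q}$ is the restriction of $\iota_{w,P}$.
\end{proof}}
\end{quotation}

Let us show that $\lambda$ is trivial on every elementary loop. For this, we
may change the base point of the loop and translate it by an element of $R$.
The walls of the loop are the reflections of a finite parabolic subgroup $D$ of
rank $1$ or $2$. There are three cases:

\medskip

$\bullet$ If $D\cap T^*$ is empty, all the labels are trivial.

\medskip

$\bullet$ If $D\cap T^*=\{t\}$, we start the loop at the origin $w$ of an edge
with wall $t$. Then $(w,Q(t))$ is admissible.

\medskip

$\bullet$ If $|D\cap T^*|\geqslant2$, then $D=\Pc(D\cap T^*)$, so $(w,Q(D))$ is
admissible for any vertex $w$ of the loop.

\medskip

\noindent In the last two cases, we translate $w$ into $\Omega$ and apply Lemma
\ref{label} with $w'=w$.

\medskip

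We can therefore define $\dhat(w)\in\Rhat$ as the label of any path from $1$ to
$w$. Then $p\circ\dhat=\delta$, and the invariance of $\lambda$ gives
$\dhat(gw)=\dhat(g)\dhat(w)$ for $g\in R$ and $w\in W$. So the restriction
$\sigma$ of $\dhat$ to $R$ is a morphism, and $p(\sigma(g))=\delta(g)=g$ for
all $g\in R$.

It remains to prove that $\sigma$ is onto. Let $(w,P)$ be admissible with
$w\in\Omega$, and let $g\in F_P$. By Lemma \ref{admissible} (c), Lemma
\ref{label} applies to a path of minimal length from $w$ to $gw$. It gives
$\dhat(gw)=\dhat(w)\iota_{w,P}(g)$, that is,
\begin{equation}\label{conjugate}
\iota_{w,P}(g)=\dhat(w)^{-1}\sigma(g)\dhat(w).
\end{equation}
Suppose that $\dhat(v)\in\sigma(R)$ for some $v\in W$, and let
$w=\delta(v)^{-1}v\in\Omega$. Then $\dhat(w)\in\sigma(R)$. By
\eqref{conjugate}, the labels of the edges starting at $w$ lie in $\sigma(R)$.
These are also the labels of the edges starting at $v$, so
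$\dhat(vs)\in\sigma(R)$ for all $s\in S$. By induction on the length,
$\dhat(W)\subseteq\sigma(R)$. Using \eqref{conjugate} again, we see that
$\sigma(R)$ contains the images of all the $\iota_{w,P}$, hence all the
generators $\hat t$.

So $p$ is an isomorphism. Since $R$ is finitely generated, $S'$ is finite by
Proposition \ref{easy} (c).
\end{proof}

\noindent{\sc Remark - }
The finiteness of $S$ was used in \eqref{finite stable}, to embed a finite
subgroup of $R$ in a maximal one. We make no claim about Coxeter groups of
infinite rank.

\section{Consequences}\label{sec consequences}

In this section we prove the Corollary of the introduction. We no longer assume
\eqref{hyp}. Let $R$ be a retract of $W$. By the Theorem, we may write
$R\simeq W'(\MC)$, with $(W',S')$ of finite rank.

\begin{corollary}\label{criterion}
If $R$ is not a Coxeter group, then it retracts onto a subgroup isomorphic to
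$\AG_5$ or $\Sp_6(2)$, and $W$ has a parabolic subgroup of type $H_3$ or $E_7$.
\end{corollary}

\begin{proof}
The family $\MC$ is not empty, so the first assertion follows from Proposition
\ref{easy} (b). The simple group $G$ thus obtained is a retract of $W$. A
finite parabolic subgroup containing $G$ maps onto $G$, and so does one of its
components. By the list of normal subgroups of finite Coxeter groups (see
\cite{maxwell}), the only irreducible ones with a non-abelian simple quotient
are those of type $H_3$ and $E_7$.
\end{proof}

A non-trivial Coxeter group has a subgroup of index $2$, so $\AG_5$ and
$\Sp_6(2)$ are not Coxeter groups. Part (a) of the Corollary follows. If $W$ is
right-angled, then $R$ is a Coxeter group whose elements of finite order have
order at most $2$, and this gives part (b).

\begin{corollary}\label{commensurable}
The group $R$ is commensurable with a Coxeter group.
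\end{corollary}

\begin{proof}
We adapt an idea of Januszkiewicz and \'Swi\k{a}tkowski \cite{JS} and argue by
induction on $|\MC|$. Let $K\in\MC$ and let $G=W'_K/\langle w_K\rangle$. Let
$A=W'_{S'\setminus K}(\MC\setminus\{K\})$, and let $C$ be the subgroup of $A$
generated by the elements of $S'\setminus K$ which commute with $K$. The
presentation of $W'(\MC)$ shows that
$$R\simeq A*_C(C\times G).$$
The kernel of the projection of this group on $G$ is the amalgam of $|G|$
copies of $A$ along $C$, which depends on $G$ only through its order. So $R$ is
commensurable with the group obtained by replacing $G$ by a dihedral group of
the same order. This amounts to replacing $K$ by a graph factor of rank $2$ and
removing it from $\MC$. The other members of $\MC$ remain graph factors, so the
induction hypothesis applies.
\end{proof}

\begin{corollary}\label{finitely many}
Up to isomorphism, $W$ has only finitely many retracts.
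\end{corollary}

\begin{proof}
Call a set of simple reflections {\it spherical} if it generates a finite
group. Let $k$ be the number of maximal spherical subsets of $S$, and let $n$
be the largest order of a finite subgroup of $W$. A maximal finite subgroup of
$R$ is the image under $\rho$ of any finite parabolic subgroup containing it.
So $R$ has at most $k$ conjugacy classes of maximal finite subgroups.

We identify $R$ with $\theta(W')$ as in Proposition \ref{easy}. Let $L$ be a
maximal spherical subset of $S'$. The closure of the face of type $L$ of the
fundamental chamber meets the interior of the Tits cone of $W'$ only in this
face. By convexity, this face is the whole fixed set of $W'_L$ in the interior.
So the groups $W'_L$ are pairwise non-conjugate maximal finite subgroups of
$W'$. A member of $\MC$ which meets $L$ is contained in $L$. Hence
$\theta(W'_L)$ lies in $W'_L$, and its parabolic closure is $W'_L$. It follows
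that the groups $\theta(W'_L)$ are pairwise non-conjugate maximal finite
subgroups of $R$. There are thus at most $k$ subsets $L$, and each satisfies
$$2^{|L|}\leqslant|W'_L|\leqslant|\theta(W'_L)|^2\leqslant n^2.$$
This bounds $|S'|$ and the finite entries of the Coxeter matrix of $(W',S')$ in
terms of $k$ and $n$.
\end{proof}

\section{Examples}

The first two examples show how discarded reflections arise. The last two
concern the exceptional case.

\begin{itemize}
\itemth{1} Let $W$ be of type $B_n$ with $n\geqslant3$ odd, and let
$\rho(w)=\det(w)w$. Then $R$ is the rotation subgroup, which contains no
reflection. The discarded reflections are the sign changes, and Theorem
\ref{main} gives $R\simeq W(D_n)$, with Coxeter generators $t^*=-t$.

\medskip

\itemth{2} Let $W=\langle s,t\rangle\times\langle u\rangle$ be of type
$I_2(6)\times A_1$, and let $c=(st)^3$. Define $\rho$ by $\rho(s)=s$,
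$\rho(u)=u$ and $\rho(t)=tcu$. Its kernel is $\langle cu\rangle$. The element
$tc$ is a reflection conjugate to $s$, so $Q(\rho(t))=\langle tc,u\rangle$ does
not contain $t$. By Proposition \ref{selection} (d), the class of $t$ has to be
discarded. We find that $R$ is of type $A_2\times A_1$.

\medskip

\itemth{3} The group $W(H_3)*\ZM/2\ZM$ retracts onto $\AG_5*\ZM/2\ZM$. This
group is infinite and directly indecomposable. It is not a Coxeter group,
because its maximal finite subgroup $\AG_5$ is not one.

\medskip

\itemth{4} The affine Weyl group of type $\widetilde{E}_7$ retracts onto
$W(E_7)$, hence onto $\Sp_6(2)$, although it has no non-empty graph factor. So
the graph factors in the Theorem need not be visible in the Coxeter graph of
$(W,S)$.
\end{itemize}

\end{document}
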